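# Beyond the Geil–Martin bound: a decodable strengthening, and exact weight hierarchies on generalised C_ab curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geil and Martin improved the Feng–Rao bound by a case distinction on later syndromes. We point out a hypothesis that their theorem needs, and prove a stronger bound for arbitrary linear codes. The new bound comes from a subadditive function of partial syndromes. This yields a decoder, polynomial in the length and the field size, that corrects up to half of either the dual or the primary Geil–Martin bound. We then bound all generalised Hamming weights of codes on irreducible generalised C_ab curves. The result is exact on an infinite family containing both examples of Geil and Martin. For some codes in this family their bound is O(n^{4/5}), while the minimum distance is about n/2.

## 1. Introduction

### 1.1 The Geil–Martin bound

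Let (u_i), (u′_j), (w_k) be ordered bases of F_q^n, and let ∗ be the componentwise product. Put W_k = span(w_1,…,w_k), and let ρ(u) be the least k with u ∈ W_k. For c ≠ 0, let ℓ(c) be the least l with c·w_l ≠ 0.

Fix a linear code C, an index l, and v ≥ 0 with l+v ≤ n. Let l_1<…<l_s be the indices k in (l, l+v] for which c·w_k is not known to vanish on C. Choose index sets I_0,…,I_s such that every i ∈ I_z has a *partner* j with the following property, where ρ_h = ρ(u_h∗u′_j).

- For z = 0: ρ_i = l, and every h ∈ I_0 with h<i has ρ_h ≤ l+v and ρ_h ≠ l.
- For z ≥ 1: ρ_i ∈ {l, l_z}, and every h ∈ I_z with h<i has ρ_h < l_z and ρ_h ≠ l.

The main theorem of [1] (Theorem 19) asserts that wt(c) ≥ min_z |I_z| for all c ∈ C with ℓ(c) = l. The case v = 0 is the advisory bound [3], which contains the Feng–Rao bound. A counterpart for primary codes is proved in [2].

As stated in the May 2013 arXiv version, the theorem needs an extra hypothesis. Over F_3 take

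u_1 = u′_1 = w_1 = (1,1),  u_2 = u′_2 = (1,−1),  w_2 = (0,1),  C = w_2^⊥,  l = v = 1.

Then s = 0, and I_0 = {1,2} is admissible with partners j = i. Yet c = (1,0) has weight 1. The argument of [1] tacitly uses the following condition.

> (∗) Each product u_h∗u′_j above (h ∈ I_z, h ≤ i) with ρ_h > l has coefficient zero at w_l.

The worked examples of [1] satisfy (∗), and we include it in the dual Geil–Martin bound.

### 1.2 Other known results

The coset bound of Duursma and Park [4] contains the case v = 0 and comes with a decoder. I know of no earlier efficient decoder for the Geil–Martin bounds with v>0. Geil and Özbudak [5] and Geil [6] carry out finer case distinctions for the Klein quartic. By [6, Remark 8], the criterion given there covers all earlier dual Feng–Rao bounds except [1, Theorem 19].

The bounds of [1,2] were designed for curves X^a + cY^b + (lower terms) = 0 with gcd(a,b)>1. For coprime a and b much is known. The weight hierarchies of Hermitian codes [7] and decreasing norm-trace codes [8] have been determined, the latter in general as an optimum over all sets of t monomials. See [9] for recent work on C_ab curves. For a = b the lower-bound problem is essentially Noether's theorem on plane curves [10]. The novelty claimed for Theorem B below lies in the remaining case, gcd(a,b)>1 and a<b.

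### 1.3 New results

For c ∈ F_q^n, write c|_k for the functional w ↦ c·w on W_k. Let σ be a functional on W_k, and let x = (x_1,…,x_p), p ≤ n, be a sequence of vectors. Call i a *pivot* if some y ∈ F_q^n satisfies

x_h∗y ∈ ker σ for all h<i,  and  x_i∗y ∈ W_k ∖ ker σ.

Let ν_x(σ) be the number of pivots. For a finite family 𝒳 of sequences and k ≥ l, put

N(σ) = max_{x∈𝒳} ν_x(σ),  δ(l,k) = min{ N(c|_k) : c ∈ C, ℓ(c) = l }.

Evaluating N takes at most n|𝒳| linear systems of polynomial size. Computing δ(l,l+v) takes at most q^v evaluations, since N is invariant under scaling.

**Theorem A.**

1. Every c ∈ C with ℓ(c) = l has wt(c) ≥ δ(l,k). This bound is nondecreasing in k. It is exact for k = n if 𝒳 contains a basis.
2. The data of either Geil–Martin bound give a family 𝒳 of at most n² sequences for which δ(l,l+v) is at least that bound, for every l. With the same bases and v = 1, the new bound can be larger by a factor tending to 2.
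3. Suppose δ(l,l+v_l) ≥ d for every value l of ℓ on C, and put v = max v_l. Then ⌊(d−1)/2⌋ errors can be corrected with nq^{v+1} evaluations of N. If d is given by either Geil–Martin bound and 𝒳 is as in (2), then nq(1+(q−1)v) evaluations suffice. Decoding is then polynomial in n and q, however large v is.

For the second result let 1 ≤ a ≤ b, and put

e = gcd(a,b),  α = b/e,  β = a/e,  D = aα = bβ,  deg X^iY^j = iα+jβ.

Order monomials by degree, and then by the exponent of X. Let F ∈ F_q[X,Y] be **irreducible** of degree D, with both X^a and Y^b occurring in F. Fix m ≥ b+α−1. Let P ⊆ F_q² be a set of zeros of F with at most m distinct Y-coordinates. Let C_λ be the dual of the code obtained by evaluating all polynomials of degree <λ on P.

Call P *full* if it has a points above each of m values of Y and contains a sheared grid {(x+γy, y) : x ∈ A, y ∈ B} with |A| = a and |B| = b.

For g = (g_0,…,g_{a−1}) put T(g) = {X^iY^j : i<a, 0 ≤ j<g_i}. Call g, or T(g), a *step* if g = (h,…,h,h′,…,h′) with 0 ≤ h′ ≤ h ≤ m and h−h′ ≤ b. There are only O(abm) steps. Write T^{<λ} and T^{≥λ} for the parts of T of degree <λ and ≥λ. The generalised Hamming weight d_t is the least support size of a t-dimensional subcode.

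**Theorem B.**

1. For 1 ≤ t ≤ dim C_λ,

   d_t(C_λ) ≥ t + min{ |T^{<λ}| : T a step, |T^{≥λ}| ≥ t }.

   Equality holds if P is full.
2. Let P be full, and let (w_k) list the evaluations of the monomials X^iY^j, i<a, j<m, in order. If w_l corresponds to X^iY^j, the least weight of a word with ℓ(c) = l is

   (i+1)(j+1) if j<b,  and  (i+1)b+(j+1−b)a if j ≥ b.

By Wei duality, part 1 also gives the hierarchies of the primary codes when P is full. In part 2 the lower bounds are of Feng–Rao and Goppa type, and the point is that they are attained.

**Theorem C.** Let r be a prime power, and let P be the set of the n = r⁵ zeros over F_{r³} of

F = X^{r²}+X^r+X − (Y^{r²+r}+Y^{r²+1}+Y^{r+1}).

Then F is irreducible and P is full, so Theorem B gives exact values. For r ≥ 5 there is a code C_λ of minimum distance (1/2+o(1))n for which the dual Geil–Martin bound, with the monomial bases of [1], is less than 2n^{4/5} for all choices of v and of the sets I_z.

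The examples of [1] are the cases r = 2 and r = 3.

## 2. Proof of Theorem A

The next lemma is a form of the minimal rank completion theorem for triangular patterns [11].

**Lemma 1.** Put Y_i = {y : x_h∗y ∈ W_k for all h ≤ i}. Call functionals φ_1,…,φ_p on F_q^n a *completion* of σ if φ_i(y) = σ(x_i∗y) for all i and all y ∈ Y_i. Then ν_x(σ) is the least rank of a completion.

*Proof.* Let i be a pivot with witness y. In any completion, φ_h(y) = 0 for h<i and φ_i(y) ≠ 0. So φ_i is independent of its predecessors, and the rank is at least ν_x(σ).

Conversely, construct the φ_i in order. At a pivot, extend the prescribed functional arbitrarily. If i is not a pivot, the functional prescribed on Y_i vanishes on the common kernel of the φ_h|_{Y_i}, h<i. It is therefore a linear combination of them, and we define φ_i by the same combination. The resulting rank is at most ν_x(σ). ∎

The spaces Y_i do not depend on σ, so completions can be added. Hence

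N(σ±σ′) ≤ N(σ)+N(σ′).  (1)

A pivot remains a pivot when σ is extended to a larger W_k. Also, φ_i(y) = c·(x_i∗y) is a completion of c|_k of rank at most wt(c). Thus

N(c|_{k−1}) ≤ N(c|_k) ≤ wt(c).  (2)

For k = n this is the only completion, and its rank is wt(c) if x is a basis. This proves part 1.

### Part 2

Let c ∈ C have ℓ(c) = l. Let k(c) be the first index k in (l,l+v] with c·w_k ≠ 0, or l+v if there is none. By (2) it suffices to show

N(c|_{k(c)}) ≥ the Geil–Martin bound for l.  (3)

*The dual bound.* Put the sequences (u_i)_{i∈I_z}, for all l and z, into 𝒳. Choose z with l_z = k(c), or z = 0 if all syndromes in (l,l+v] vanish. Let i ∈ I_z have partner j.

For h ∈ I_z with h<i, condition (∗) shows that u_h∗u′_j is a combination of vectors w_k with k ≤ k(c) and c·w_k = 0. The vector u_i∗u′_j lies in W_{k(c)}, and by (∗) it involves exactly one w_k with c·w_k ≠ 0. So every i ∈ I_z is a pivot.

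*The primary bound* [2, §2]. Here c = Σ_{s≤i} a_s b_s in a basis (b_s), with a_i ≠ 0. One distinguishes which of a_{i−1},…,a_{i−v} is the first nonzero one, if any. In each case the bound counts indices p for which some vector y has two properties:

- b_s∗y has leading index p for one s with a_s assumed nonzero;
- b_s∗y has smaller leading index for every other s ≤ i with a_s not assumed zero.

Let (b*_s) be the dual basis and put w_k = b*_{n+1−k}, so that l = n+1−i. For each case, put into 𝒳 the sequence of the counted b*_p, in decreasing order of p.

The number (b*_{p′}∗y)·b_s is the coefficient of b_{p′} in b_s∗y. It vanishes for p′ ≥ p and s ≤ n−k(c), so b*_{p′}∗y ∈ W_{k(c)}. Moreover (b*_{p′}∗y)·c is zero for p′>p and nonzero for p′ = p. So every counted index is a pivot, and (3) follows.

*Strictness.* We use the following observation, here and in Section 6.

> (O) For C = W_{l−1}^⊥ and any v, the dual Geil–Martin bound at l is at most the size of a set I in which every i has a partner with ρ_i ∈ {l,l+1} and ρ_h<l for all h ∈ I, h<i.

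Indeed, take I = I_0 if v = 0, and I = I_1 otherwise.

Let q ≡ 3 (mod 4), n = q+1 and f = n/2−1. Index the coordinates by the z ∈ F_{q²} with z^n = 1, and let ι² = −1. The functions c_h = (z^h+z^{−h})/2 and s_h = (z^h−z^{−h})/(2ι) take values in F_q. Let all three bases be x = (c_0,c_1,s_1,…,c_f,s_f,c_{f+1}). Let w_l = c_f and C = W_{l−1}^⊥.

Suppose σ vanishes on W_{l−1}, with σ(c_f) = A ≠ 0 and σ(s_f) = B. By the product formulas for sine and cosine, c_h is a pivot for 0 ≤ h ≤ f, with witness c_{f−h}. Since A²+B² ≠ 0, also s_h is a pivot for 0<h<f, with witness Bc_{f−h}−As_{f−h}. Thus δ(l,l+1) ≥ n−2.

On the other hand, for 1 ≤ h ≤ f no basis vector y involves both z^{f−h} and z^{f+h}. So z^f occurs in s_h∗y exactly when it occurs in c_h∗y. The set I of (O) therefore cannot contain both c_h and s_h, and |I| ≤ n/2+1.

### Part 3

Let the received word be z = c+ε, with wt(ε) ≤ τ = ⌊(d−1)/2⌋. Compute in turn the lists

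A_k = { σ ∈ (z+C)|_k : N(σ) ≤ τ },  k = 0,…,n.

By (2), each member of A_k extends a member of A_{k−1}. So A_k is found with at most q|A_{k−1}| evaluations of N. Also ε|_k ∈ A_k. By (1), subtracting ε|_k embeds A_k in

B_k = { σ ∈ C|_k : N(σ)<d }.

If a nonzero σ ∈ B_k first fails to vanish at w_l, then k<l+v_l by (2). In particular B_n = {0}, so A_n consists of ε alone. In general the members of B_k vanish on w_1,…,w_{k−v}, so |B_k| ≤ q^v.

In the Geil–Martin case, (3) shows further that such a σ vanishes on w_{l+1},…,w_k. It is then determined by l and σ(w_l). Hence |B_k| ≤ 1+(q−1)v. ∎

## 3. Footprints on an irreducible curve

For S ⊆ P, let Δ(S) be the set of monomials that are not leading monomials of polynomials vanishing on S. Equivalently, M ∈ Δ(S) when M|_S is not a combination of smaller monomials restricted to S. Hence |Δ(S)| = |S|, and

dim{ c ∈ C_λ : supp c ⊆ S } = |Δ(S)^{≥λ}|.  (4)

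The leading monomial of F is X^a, and a polynomial in Y with leading monomial Y^m vanishes on P. So Δ(S) = T(g) with

(G1)  m ≥ g_0 ≥ … ≥ g_{a−1} ≥ 0.

Call x_i = iα+g_iβ the *value* of column i. Let s_0 ≤ … ≤ s_{a−1} be the sorted values. By (G1), x_{i+1} ≤ x_i+α and s_i ≥ iα.

**Lemma 2.** The following hold.

- (G2) s_{i+1} ≤ s_i+α for all i.
- (G3) Some i ≥ β−1 has x_i ≥ x_0−α, and some i ≤ a−β has x_i ≤ x_{a−1}+α.

Property (G2) is a weighted version of the connectedness of the numerical character, due to Gruson and Peskine [12]. It is the only place where irreducibility is used.

*Proof.* The domain R = F_q[X,Y]/(F) is free of rank a over F_q[Y]. Represent its elements by polynomials whose X-exponents are less than a. The top-degree form of F is not divisible by X, so deg(Xf) = deg f+α for nonzero f ∈ R.

Let J ⊆ R be the ideal of S. Choose f_i ∈ J with leading monomial X^iY^{g_i}. By division, each f ∈ J is an F_q[Y]-combination of those f_i with x_i ≤ deg f.

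Suppose s_{p+1}>s_p+α. Then the F_q[Y]-span of the f_i with x_i ≤ s_p is stable under multiplication by X. It is thus a nonzero ideal of rank less than a. But a nonzero ideal of a domain contains a copy of R. This contradiction proves (G2).

The element Xf_{a−1} has degree x_{a−1}+α ≡ 0 (mod β). Its leading monomial therefore lies in a column i ≡ 0 (mod β). This column has i ≤ a−β and x_i ≤ x_{a−1}+α.

Finally, suppose all e columns i ≡ −1 (mod β) have x_i<x_0−α. Their values are congruent to x_0−α modulo β. So J has e elements of degree x_0−α−β with distinct leading monomials. Multiplying by X gives an e-dimensional subspace of J whose nonzero elements all have degree x_0−β. Its leading monomials fill the e columns i ≡ 0 (mod β). One of them is then Y^{g_0−1}, a contradiction. ∎

## 4. Steps are extremal

For an integer x define

lo(x) = #{j ≥ 0 : x+jβ<λ},  hi(x) = #{j ≥ 1 : x−jβ ≥ λ}.

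For a list of a values, let Lo and Hi be the sums of lo and hi over the list. One list *dominates* another if both sums are at least as large. We apply these terms to g through its values.

Give the cell (i,j) ∈ {0,…,a−1}×ℤ the degree iα+jβ. Then Lo(g) counts cells with j ≥ g_i and degree <λ. Likewise Hi(g) counts cells with j<g_i and degree ≥λ. Hence

|T(g)^{<λ}| = Lo(0)−Lo(g),  |T(g)^{≥λ}| = Hi(g)−Hi(0).  (5)

**Proposition 3.** Every g satisfying (G1)–(G3) is dominated by a step.

*Proof.* Put E = (a−1)α+mβ and consider the reflection

g_i ↦ m−g_{a−1−i},  λ ↦ E−λ−β+1.

It sends each value x to E−x and interchanges Lo and Hi. It preserves (G1)–(G3) and the class of steps.

**Case 1: x_0 ≤ λ+α.**

If no value is at least λ+β, then Hi(g) = 0 and the zero step dominates g. Otherwise let K−1 be the last column with value at least λ+β.

*Levelling the first K columns.* Put

i(j) = #{i<K : g_i>j},  z_j = i(j)α+jβ.

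Since i(j) is nonincreasing, z_{j+1} ≤ z_j+β. At the two ends we have

z_{g_0} = x_0 ≤ λ+α,  z* := z_{g_{K−1}−1} = x_{K−1}+α−β ≥ λ+α.

Call a row j with g_{K−1} ≤ j<g_0 *low* if z_j<λ+α, and *high* otherwise. Two bounds follow by induction on p.

- The p-th low row from the top has z_j ≥ x_0−pβ. Indeed, row j+1 either is the previous low row or has z_{j+1} ≥ x_0.
- The p-th high row from the bottom has z_j ≤ z*+pβ. Indeed, row j−1 either is the previous high row or has z_{j−1} ≤ z*.

Let h be g_0 minus the number of low rows. Give the first K columns the height h, and compare contributions within these columns. Rows outside [g_{K−1}, g_0) do not change.

The p-th low row contributed nothing to Hi. To Lo it contributed the terms <λ among at most K terms z_j, z_j+α, …. The new row g_0−p contributes the terms <λ among the K terms x_0−pβ, x_0−pβ+α, …. This is at least as many.

The p-th high row contributed nothing to Lo. To Hi it contributed the terms ≥λ among at most K terms z_j−α, z_j−2α, …. The new row g_{K−1}−1+p has the K degrees z*+pβ−α, z*+pβ−2α, …, and so contributes at least as many.

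Thus neither Lo nor Hi decreases.

Put ξ = min_{i<K} x_i. If ξ<x_0, then ξ is attained at a column i with g_i<g_{i−1}. In that case ξ = z_{g_i}, and g_i is a low row. So in every case ξ ≥ hβ.

*The last a−K columns.* These contribute nothing to Hi. Sort their values as y_0 ≤ y_1 ≤ …. By (G1), y_p ≥ (K+p)α. All values below ξ are among the y_p, so (G2) gives y_p ≥ ξ−(a−K−p)α. Since ξ ≥ hβ and aα = bβ, we obtain

y_p ≥ (K+p)α + max(0, h−b)β.

Giving these columns the height max(0,h−b) therefore does not decrease Lo. The result is a step that dominates g.

**Case 2: the reflected data fall under Case 1.** Reflect the step found there.

**Case 3: neither of the above.**

This case is invariant under the reflection. In it, x_0>λ+α and x_{a−1}<λ+β−1−α<λ.

Let L_μ be the list μ, μ+α, …, μ+(a−1)α. Let M be the set of integers μ for which L_μ dominates g. Since Lo(L_μ) is nonincreasing in μ and Hi(L_μ) is nondecreasing, M is an interval. Let Γ be the semigroup generated by α and β. It contains 0 and all integers ≥ (α−1)(β−1).

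*(i) M is nonempty.* Let κ be the number of values below λ, so that 1 ≤ κ ≤ a−1. Put μ = s_κ−κα ≥ 0. By (G2), s_i ≥ μ+iα for i<κ, and s_i ≤ μ+iα for i ≥ κ. Only the former values contribute to Lo, and only the latter to Hi. So μ ∈ M.

*(ii) M meets Γ.* Suppose this μ is not in Γ. Then α>β ≥ 2. Let μ+ε be the next element of Γ, and put p = ⌊μ/α⌋ ≤ β−2. The numbers 0,α,…,pα are at most μ and are distinct modulo β. So at least p+1 of μ,…,μ+β−1 lie in Γ, which gives

ε ≤ β−1−p.  (6)

We show that μ+ε ∈ M. Only Lo needs checking.

Let K−1 now be the last column with value ≥λ, and put K′ = a−K ≥ 1. By (G3), K ≥ β. The sequence x_0,…,x_{K−1} rises by at most α at a time and ends at a value ≥ s_κ. So its κ−K′ values below λ, taken in decreasing order, are at least s_κ−α, s_κ−2α, …. The remaining columns satisfy (K+i)α ≤ x_{K+i}<λ. Therefore

Lo(g) ≤ Σ_{0≤i<K′} lo(Kα+iα) + Σ_{K′≤i<κ} lo(μ+iα).  (7)

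Put k = K−p−1. By (6), k ≥ ε+K−β ≥ ε. Since μ<(p+1)α and α ≥ β+1,

Kα−(μ+ε) ≥ kα−ε ≥ kβ.

So replacing Kα by μ+ε increases each term of the first sum in (7) by at least k. That sum is nonempty.

Replacing μ by μ+ε decreases each term of the second sum by at most 1. A term decreases only if μ+iα is congruent modulo β to one of λ−ε,…,λ−1. This happens for at most ε of any β consecutive indices i. The sum has fewer than K terms, so it decreases by at most ε+K−β ≤ k.

Hence Lo(g) ≤ Σ_{i<κ} lo(μ+ε+iα) ≤ Lo(L_{μ+ε}), as required.

*(iii) Some μ ∈ M has both μ ∈ Γ and mβ−μ ∈ Γ.* The reflection sends L_μ to L_{mβ−μ}. So (ii) provides μ_1, μ_2 ∈ M with μ_1 ∈ Γ and mβ−μ_2 ∈ Γ. Suppose neither has both properties. Then μ_2 ∉ Γ and mβ−μ_1 ∉ Γ, so

μ_2 < αβ ≤ bβ ≤ (m−α+1)β < μ_1.

Thus αβ ∈ M, and it has both properties.

*(iv) For such μ, the list L_μ comes from a step.* Write mβ−μ = i_1α+j_1β with 0 ≤ i_1<β and j_1 ≥ 0. Then μ = (a−i_1)α+(m−b−j_1)β.

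Among the integer representations μ = iα+jβ with i ≥ 0 and j ≤ m−b, take the one with least i. It has i ≤ a. If i<β, then j ≥ 0 because μ ∈ Γ. Otherwise minimality gives j>m−b−α ≥ −1. So 0 ≤ j ≤ m−b.

The step with height j+b on the first i columns and height j on the others has exactly the values L_μ. ∎

## 5. Proof of Theorem B

**Lower bound in part 1.** Let S be the support of a t-dimensional subcode, and write Δ(S) = T(g). By (4), |T(g)^{≥λ}| ≥ t, so |S| ≥ t+|T(g)^{<λ}|. Lemma 2, Proposition 3 and (5) give a step T with |T^{≥λ}| ≥ t and |T^{<λ}| ≤ |T(g)^{<λ}|.

**If P is full, every step is a footprint.** Let T have height h on its first K columns and h′ on the others. Choose A_1 ⊆ A of size K and B_1 ⊆ B of size h−h′. Choose a set B_2 of h′ further Y-coordinates of P, which is possible because h ≤ m.

Let S consist of the sheared grid on A_1×B_1 and all points of P above B_2. Then |S| = |T|. The polynomials

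F,  ∏_{y∈B_1∪B_2}(Y−y),  ∏_{x∈A_1}(X−γY−x)·∏_{y∈B_2}(Y−y)

vanish on S. Their leading monomials are X^a, Y^h and X^KY^{h′}. So Δ(S) ⊆ T, and equality follows by counting.

**Equality in part 1.** By (4), this set S supports a subcode of dimension t′ = |T^{≥λ}|. If t′ ≥ t, requiring t′−t coordinates in S to vanish shows that d_t ≤ |T|−(t′−t) = t+|T^{<λ}|.

**Part 2.** A set S supports a word with ℓ(c) = l exactly when X^iY^j ∈ Δ(S). In that case (G1) gives |S| ≥ (i+1)(j+1).

Also s_{a−1} ≥ iα+(j+1)β, and (G2) gives s_p−pα ≥ s_{a−1}−(a−1)α for all p. Hence

|S| = (1/β) Σ_p (s_p−pα) ≥ e((i+1)α+(j+1)β−D) = (i+1)b+(j+1−b)a.  (8)

Take the step with height j+1 on the first i+1 columns and max(0, j+1−b) on the others. It contains X^iY^j and has the stated size. ∎

## 6. Proof of Theorem C

Here a = r², b = r²+r, e = β = r, α = r+1 and m = q = r³. The condition m ≥ b+α−1 holds for all r ≥ 2. Write F = Tr(X)−H(Y), and let A ⊆ F_q be the kernel of the trace to F_r. On F_q we have H(y) = Tr(y^{r+1}) ∈ F_r, so there are a points above every y.

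**Irreducibility.** Let x be a root of F over F_q(Y). The roots are x+A, so the conjugates of x are x+A′ for a subgroup A′ ≤ A. Put L(X) = ∏_{u∈A′}(X−u). Then Tr = L_1∘L, where L_1 is a separable additive polynomial of ordinary degree [A:A′].

The element h = L(x) is Galois invariant and integral over F_q[Y]. So it is a polynomial in Y, and L_1(h) = H. Differentiating shows that h′ is a nonzero constant times H′ = Y^{r²}+Y^r. Thus h has ordinary degree at least r²+1, which is more than half that of H. Hence A′ = A, and F is irreducible.

**The grid.** The function H is a ternary quadratic form over F_r. It is nonsingular, because in the coordinates y, y^r, y^{r²} it is y_1y_2+y_2y_3+y_3y_1. In suitable F_r-coordinates it is therefore z_1z_2+cz_3², with c ≠ 0.

Choose γ with Tr(γy) = cz_3. The set B = {y : H(y) = Tr(γy)} is given by z_1z_2 = cz_3(1−z_3), so

|B| = 2(2r−1)+(r−2)(r−1) = r²+r = b.

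Every point (x+γy, y) with x ∈ A and y ∈ B lies on the curve. So P is full.

**The gap.** Let r ≥ 5, j = ⌊m/2⌋ and λ = jβ. Then 2D ≤ λ<mβ−2D. Let w_l correspond to Y^j, the first monomial of degree λ. Then C_λ = W_{l−1}^⊥, and w_{l+1} also has degree λ. By (8) and Theorem B(2),

d_1(C_λ) = b+(j+1−b)a = (1/2+o(1))n.

Let I be as in (O). We show that its monomials have distinct degrees. Note that elements of R of degree <mβ are combinations of the basis monomials, so evaluation is injective on them.

Take i ∈ I. Using Y^m = Y on P, write the product of u_i and its partner as X^xY^y, with x ≤ 2a−2 and y<m. Since ρ_i ∈ {l,l+1}, this product agrees on P with some f ∈ R of degree λ.

Suppose y>m−2b. Then X^xY and fY^{m−y} agree on P. The first has degree less than 2D ≤ λ, and the second has degree strictly between λ and mβ. This contradicts injectivity. So y ≤ m−2b. Then X^xY^y has degree <mβ, and injectivity shows that its degree is λ.

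An earlier monomial u_h of the same degree as u_i has the form u_i·(Y^α/X^β)^k with k ≥ 1. Its product with the same partner agrees on P with X^{x−kβ}Y^{y+kα}, which has degree λ. So ρ_h ≥ l, and h ∉ I.

The degrees in I are therefore distinct, and

|I| ≤ (a−1)α+(m−1)β+1 < 2r⁴ = 2n^{4/5}. ∎

**The tabulated examples of [1].** Write C(s) = W_s^⊥. Theorem B gives the following values.

| Code | Bounds of [1] on (d_1, d_2) | Theorem B |
|---|---|---|
| F_8: C(16) = C_12 | (10, 13) | d_1 = 10, d_2 = 14 |
| F_27: C(75) = C_40 | (33, 38) | d_1 = 33, d_2 = 42 |
| F_27: C(76) ⊂ C_40 | (36, 39) | d_1 = 36, d_2 ≥ 42 |
| F_27: C(83) ⊂ C_42 | (38, 41) | d_1 = 42, d_2 ≥ 48 |

The complete hierarchy of the first code is 10, 14, 16, 18, 20, 21, 22, 24, 25, …, 32. In the last two rows the parity checks stop inside a degree class. For such codes Theorem B determines d_1, but gives only bounds for the higher weights.
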